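\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dthth}{\partial_{\theta\theta}}
\newcommand{\rmax}{r_{\max}}
\numberwithin{equation}{section}

\title{A short proof of the existence of two thresholds\\
in a bistable equation with nonlocal competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro, Chane Ki Chune and Roques have shown that a replicator-mutator equation with an Allee effect can have two thresholds: small and large initial populations die out, while intermediate ones survive. We give a short, self-contained proof of this result, including the well-posedness of the Cauchy problem. Both extinction statements follow from one change of unknown. For survival, we observe that a sign-changing weight $\phi$ can make the half-space $\{\int\phi u\ge c\}$ invariant, whatever the total mass does. This requires no symmetry, no monotonicity and no uniform control of the tails. With another weight, it also gives survival of arbitrarily large populations under strong selection.
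\end{abstract}

\section{Introduction}\label{s:intro}

This note is about the fate of nonnegative solutions $u=u(t,\theta)$ of
\begin{equation}\label{eq:main}
\dt u=\dthth u+r(\theta)\,u-\rho_u(t)\,u-f(u),\quad t>0,\ \theta\in\R,
\qquad \rho_u(t):=\int_\R u(t,\theta)\,d\theta .
\end{equation}
Here $u$ is the density of individuals with trait $\theta$. They mutate, reproduce at a rate $r(\theta)\le\rmax$, and compete through the total mass $\rho_u$. The additional mortality $f$ satisfies $f'(0)>\rmax$, so that low densities cannot grow.

\paragraph{One threshold or two.}
For local bistable equations, an increasing family of initial data crosses at most one threshold, from extinction to invasion \cite{DuMat10,Zla06}. Alfaro, Chane Ki Chune and Roques \cite{ACR} introduced \eqref{eq:main} and discovered that it behaves differently. Their main result has three parts: small data go extinct; large data go extinct too if $r$ is bounded from below; and, for suitably scaled $r$ and $f$, some data survive. We know of no proof other than theirs.

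That proof rests on the differential equation for $\rho_u$, which is justified through Gaussian estimates on the derivatives of $u$. For survival, one must then bound $\int ru$ from below and $\int f(u)$ from above at all times. This is done by showing that $u(t,\cdot)$ stays even and nonincreasing in $|\theta|$, deducing a pointwise bound from the bound on the mass, building an exponential barrier for the tails, and applying Chebyshev's integral inequality.

\paragraph{An invariant half-space.}
We follow a weighted mass $m=\int\phi u$ instead. If $\phi''+(r-\lambda)\phi\ge1$ for some $\lambda>0$, and $f$ is small enough in terms of $\phi$, $\lambda$ and a level $c\in(0,1]$, then
\[
(m-c)'\ge(\lambda-\rho_u)(m-c).
\]
So $m$ cannot fall below $c$, and we need to know nothing about the size of $\rho_u$ or the shape of $u$. The weight is negative where the fitness is low, so selection against the tails increases $m$, and the tails need not be estimated. It only remains to write down $\phi$.

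\paragraph{Borrowed ideas.}
Testing a parabolic equation against a fixed function to obtain a scalar inequality is Kaplan's method \cite{Kap63}, where the weight is a positive eigenfunction. Our condition on $\phi$ is also akin to the drift conditions used for non-conservative semigroups \cite{BCGM22}. What we add is the use of a sign-changing weight with a constant margin, which absorbs the competition term. For extinction, the mechanism and the final comparison are those of \cite{ACR}. We shorten the argument by means of the unknown $u\exp\int_0^t\rho_u$, a classical device for replicator-mutator equations \cite{AlfCar14,AlfVer19}.

\paragraph{Organization of the paper.}
The statements are collected in Section~\ref{s:results}. Section~\ref{s:cauchy} solves the Cauchy problem by a single contraction argument, and Section~\ref{s:pers} treats the long time behavior.

\section{Assumptions and main results}\label{s:results}

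Proposition~\ref{prop:small} and Theorems~\ref{th:wp}--\ref{th:strong} carry the same numbers as their counterparts in \cite{ACR}. In each case our hypotheses are implied by the ones made there. The next three assumptions are always in force.

\begin{ass}[Fitness function]\label{ass:r}
$r\in C^1(\R)$, $0<\rmax:=\sup r<+\infty$, and $r(\theta)\ge-C(1+\theta^2)$ for some $C>0$.
\end{ass}

\begin{ass}[Allee effect]\label{ass:f}
$f\in C^1(\R)$ is bounded, $K:=\sup|f'|<+\infty$, $f(0)=0$, $f'(0)>\rmax$, and $f\ge0$ on $[0,+\infty)$. We write $\|f\|_\infty:=\sup_{[0,+\infty)}f$.
\end{ass}

\begin{ass}[Initial datum]\label{ass:u0}
$u_0$ is continuous, nonnegative and \emph{Gaussian-bounded}, meaning that its modulus is at most $Ce^{-\mu\theta^2}$ for some $C,\mu>0$. We write $\rho_{u_0}:=\int_\R u_0$.
\end{ass}

As in \cite[Section 4]{ACR}, solutions are sought among the functions $u\in C^0([0,+\infty)\times\R)\cap C^{1;2}_{t;\theta}((0,+\infty)\times\R)$ such that, on each bounded time interval, $\rho_u$ is bounded and $|u|\le Ce^{C\theta^2}$ for some $C$.

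\begin{thm}[Well-posedness]\label{th:wp}
Equation \eqref{eq:main} has exactly one solution $u$ with $u(0,\cdot)=u_0$. It is nonnegative, and positive for $t>0$ unless $u_0\equiv0$. It is Gaussian-bounded on every strip $[0,T]\times\R$, and $\rho_u\le\max(\rho_{u_0},\rmax)$.
\end{thm}

We say that $u$ \emph{goes extinct} if $\|u(t,\cdot)\|_{L^\infty}\to0$ as $t\to+\infty$, and that it \emph{persists} if
\[
\inf_{t\ge0}\rho_u(t)>0\qquad\text{and}\qquad\inf_{t\ge0}\|u(t,\cdot)\|_{L^\infty}>0 .
\]
Let $(u_0^\sigma)_{\sigma\ge0}$ be distinct, continuous, compactly supported functions, nondecreasing in $\sigma$, such that $\sigma\mapsto u_0^\sigma$ is continuous with values in $L^1(\R)$ and, for some $M>0$,
\begin{equation}\label{eq:family}
u_0^0=0,\qquad 0\le u_0^\sigma\le M,\qquad\lim_{\sigma\to+\infty}\rho_{u_0^\sigma}=+\infty .
\end{equation}
The solution starting from $u_0^\sigma$ is denoted by $u^\sigma$.

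\begin{prop}[Extinction for small data]\label{prop:small}
For some $\sigma_*>0$, every $u^\sigma$ with $\sigma<\sigma_*$ goes extinct.
\end{prop}

\begin{thm}[Extinction for large data]\label{th:large}
If $\inf r>-\infty$ then, for some $\sigma^*\ge\sigma_*$, every $u^\sigma$ with $\sigma>\sigma^*$ goes extinct.
\end{thm}

Survival is obtained when selection is weak and the Allee effect is weaker still.

\begin{ass}[Scaled case]\label{ass:scaled}
Fix $\rmax>0$ and $\gamma\in(0,1)$. For $\varepsilon>0$, set $\alpha:=\varepsilon^\gamma$. The functions $r=r_\varepsilon$ and $f=f_\varepsilon$ satisfy $\|f_\varepsilon\|_\infty=O(\varepsilon)$ as $\varepsilon\to0$, and
\[
r_\varepsilon(\theta)=\rmax-\alpha^2\theta^2\ \text{ if }|\theta|\le\frac{\sqrt{2\rmax}}{\alpha},\qquad
r_\varepsilon(\theta)\le-\rmax\ \text{ otherwise.}
\]
\end{ass}

\begin{thm}[Survival may occur]\label{th:survival}
Let Assumption~\ref{ass:scaled} hold, and let $L,\rho_0>0$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the solution persists whenever $u_0$ is supported in $[-L,L]$ and $\rho_{u_0}\ge\rho_0$.
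\end{thm}

In \cite{ACR}, both $u_0$ and $r_\varepsilon$ are radially nonincreasing, that is, even and nonincreasing in $|\theta|$; this implies the inequality $r_\varepsilon\le-\rmax$ above. It is also assumed there that $\rho_{u_0}<\rmax$, that $\sup|f_\varepsilon'|=O(1)$, and that $r_\varepsilon$ lies above the parabola. We use none of these conditions.

For $0<\sigma_1\le\sigma\le\sigma_2$, the datum $u_0^\sigma$ is supported in the support of $u_0^{\sigma_2}$ and has mass at least $\rho_{u_0^{\sigma_1}}>0$. The last three statements therefore combine as follows.

\begin{cor}[Two thresholds]
Let Assumption~\ref{ass:scaled} hold with each $r_\varepsilon$ bounded from below, and let $0<\sigma_1\le\sigma_2$. For every small enough $\varepsilon$, the solution $u^\sigma$ goes extinct for small $\sigma$, persists for $\sigma\in[\sigma_1,\sigma_2]$, and goes extinct for large $\sigma$.
\end{cor}

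The same method shows that Theorem~\ref{th:large} can fail when $r$ is unbounded.

\begin{thm}[Survival for large selection]\label{th:strong}
Let $r(\theta)=\rmax-\alpha^2\theta^2$ with $\alpha>0$ and $\rmax\le\alpha^2\le2\rmax$, and let $\|f\|_\infty\le2\rmax$. If $\rmax$ exceeds an absolute constant, the solution persists whenever $u_0\le2\rmax$ on $\R$ and $u_0\ge\rmax$ on $[-\frac12,\frac12]$.
\end{thm}

The construction of stationary states for constant $r$ in \cite[Theorem 2.5]{ACR} is independent of these results, and we do not revisit it.

\section{Well-posedness of the Cauchy problem}\label{s:cauchy}

\subsection{Linear tools}

Let $G_t(\theta):=(4\pi t)^{-1/2}e^{-\theta^2/(4t)}$. Besides the strong maximum principle, we use three textbook facts about linear equations on a time interval $[0,T]$. By a weak solution we mean a distributional solution in $C([0,T];L^1(\R))$.

\begin{enumerate}[label=(L\arabic*)]
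\item\label{MP} \emph{Maximum principle} \cite[Chapter 3, Section 6]{PW}. Let $z$ be continuous up to the boundary and satisfy $\dt z\ge\dthth z+az$ classically, on the line or on a half-line, with $a$ bounded from above and $|z|\le Ce^{C\theta^2}$. If $z\ge0$ on the parabolic boundary, then $z\ge0$.

\item\label{Heat} \emph{Heat potentials} \cite[Chapter 1]{Fri}. Let $v$ be a bounded weak solution of $\dt v=\dthth v+F$, with $v(0,\cdot)$ continuous and $F$ bounded. Then $v$ is continuous on $[0,T]\times\R$, and Lipschitz in $\theta$ on compact subsets of $(0,T]\times\R$. If $F$ also has these two properties, then $v$ is a classical solution for $t>0$.

\item\label{FK} \emph{Duhamel's formula} \cite{Sim82}, \cite[Section 4.4]{KS}. The semigroup $S_t$ of $\dthth+r$ is strongly continuous on $L^1(\R)$, and $0\le S_tv\le e^{\rmax t}G_t*v$ for $v\ge0$ by the Feynman--Kac formula. If $v_0$ and $h$ are Gaussian-bounded and $\Lambda\ge0$, the only Gaussian-bounded weak solution of $\dt v=\dthth v+(r-\Lambda)v+h$ with $v(0)=v_0$ is
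\[
v(t)=e^{-\Lambda t}S_tv_0+\int_0^te^{-\Lambda(t-s)}S_{t-s}h(s)\,ds .
\]
\end{enumerate}
Since $G_t*e^{-\mu\theta^2}\le e^{-\mu\theta^2/(1+4\mu t)}$, both $G_t*u_0$ and $S_tu_0$ are Gaussian-bounded on $[0,T]\times\R$.

\subsection{Proof of Theorem~\ref{th:wp}}

\noindent\textbf{Step 1: Existence.}
Fix $T>0$ and set $R:=e^{\rmax T}\rho_{u_0}$, $\Lambda:=K+R$, and
\[
\mathcal B:=\{v\in C([0,T];L^1(\R)):\ 0\le v(t)\le S_tu_0\},\qquad N(v):=(\Lambda-\rho_v)v-f(v).
\]
Elements of $\mathcal B$ have mass at most $R$. Hence, for $v,\tilde v\in\mathcal B$ and at each time,
\[
0\le N(v)\le\Lambda v,\qquad
\|N(v)-N(\tilde v)\|_{L^1}\le(\Lambda+R+K)\|v-\tilde v\|_{L^1}=2\Lambda\|v-\tilde v\|_{L^1}.
\]
Define
\[
\Phi v(t):=e^{-\Lambda t}S_tu_0+\int_0^te^{-\Lambda(t-s)}S_{t-s}N(v(s))\,ds .
\]
The first estimate gives $0\le\Phi v(t)\le\big(e^{-\Lambda t}+\int_0^t\Lambda e^{-\Lambda(t-s)}ds\big)S_tu_0=S_tu_0$, so $\Phi$ maps the closed set $\mathcal B$ into itself. As $\Lambda\ge K>\rmax$, the operators $e^{-\Lambda t}S_t$ have norm at most $1$ on $L^1$. By the second estimate, $\Phi$ is then $\frac12$-Lipschitz for the norm $\sup_{t\le T}e^{-4\Lambda t}\|v(t)\|_{L^1}$. So it has a unique fixed point $u\in\mathcal B$.

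By \ref{FK}, $u$ is a Gaussian-bounded weak solution of $\dt u=\dthth u+F$, where $F:=ru-\rho_uu-f(u)$. This $F$ is bounded, because $|r|$ grows at most quadratically. By \ref{Heat}, $u$ is continuous, and locally Lipschitz in $\theta$ for $t>0$. The same is then true of $F$, so $u$ is a classical solution.

\medskip
\noindent\textbf{Step 2: Uniqueness and positivity.}
Any solution $u$ satisfies
\begin{equation}\label{eq:linear}
\dt u=\dthth u+(r-\rho_u-b)u,\qquad b:=f(u)/u\in[-K,K],
\end{equation}
with $b:=f'(0)$ where $u=0$. Thus $u\ge0$ by \ref{MP}, and the strong maximum principle gives $u>0$ for $t>0$ if $u_0\not\equiv0$. It follows that $\dt u\le\dthth u+\rmax u$, so $u\le e^{\rmax t}G_t*u_0$ by \ref{MP}, and $u$ is Gaussian-bounded on $[0,T]\times\R$. We now apply \ref{FK} twice. With $0$ in place of $\Lambda$ and $h=-\rho_uu-f(u)\le0$, it gives $u\in\mathcal B$. With $\Lambda$ as in Step 1 and $h=N(u)$, it gives $u=\Phi u$. The solution is therefore unique on each $[0,T]$, and the solutions of Step 1 fit together into a global one.

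\medskip
\noindent\textbf{Step 3: Weighted masses.}
We call \emph{weight} a continuous function $\phi$ which is $C^2$ on $(-\infty,0]$ and on $[0,+\infty)$, with $\phi,\phi',\phi''$ bounded and $J:=\phi'(0^+)-\phi'(0^-)\ge0$. For any weight, $m(t):=\int_\R\phi\,u(t,\cdot)$ is $C^1$ on $[0,+\infty)$, and
\begin{equation}\label{eq:moment}
m'=\int_\R(\phi''+r\phi)\,u\,d\theta+J\,u(t,0)-\rho_u\,m-\int_\R\phi\,f(u)\,d\theta .
\end{equation}
Indeed, take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Multiply \eqref{eq:main} by $\phi(\theta)\chi(\theta/n)$, integrate over $(t_1,t_2)\times\R$ with $t_1>0$, and integrate by parts twice in $\theta$ on each half-line. No derivative of $u$ remains, so the Gaussian bound lets us send $n\to+\infty$. This gives \eqref{eq:moment} integrated in time, and its right-hand side is continuous on $[0,+\infty)$.

For $\phi\equiv1$ we get $\rho_u'\le\rho_u(\rmax-\rho_u)$, whence $\rho_u\le\max(\rho_{u_0},\rmax)$. \qed

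\section{Persistence vs. extinction}\label{s:pers}

\subsection{Extinction for small and large data}

\begin{proof}[Proof of Proposition~\ref{prop:small} and Theorem~\ref{th:large}]
Since $f'(0)>\rmax$, there are $s_0,\nu>0$ such that $f(s)\ge(\rmax+\nu)s$ on $[0,s_0]$. For $t\ge1$, the function $s_0e^{-\nu(t-1)}$ is then a supersolution of $\dt v=\dthth v+\rmax v-f(v)$, of which $u$ is a subsolution. By \ref{MP}, $u$ goes extinct as soon as $u(1,\cdot)\le s_0$.

Set $E(t):=\exp\int_0^t\rho_u$ and $w:=Eu$. Then $E'=\int_\R w$, and \eqref{eq:linear} becomes
\[
\dt w=\dthth w+(r-b)w,\qquad w(0,\cdot)=u_0,\qquad 0\le b\le K .
\]
By \ref{MP}, $w\le e^{\rmax t}G_t*u_0$. Since $G_1\le1$ and $\int G_1=1$, we obtain
\begin{equation}\label{eq:time1}
u(1,\cdot)\le\frac{e^{\rmax}\min\big(\rho_{u_0},\|u_0\|_{L^\infty}\big)}{E(1)} .
\end{equation}
As $E\ge1$, extinction occurs if $\rho_{u_0}\le s_0e^{-\rmax}$. This holds for $u_0=u_0^\sigma$ with $\sigma$ small.

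If $r$ is bounded from below, let $k:=K-\inf r>0$. By \ref{MP} again, $w\ge e^{-kt}G_t*u_0$. Hence $E'\ge e^{-k}\rho_{u_0}$ on $[0,1]$, so $E(1)\ge e^{-k}\rho_{u_0}$, and \eqref{eq:time1} gives
\[
u(1,\cdot)\le e^{\rmax+k}\,\frac{\|u_0\|_{L^\infty}}{\rho_{u_0}} .
\]
By \eqref{eq:family}, this is at most $s_0$ for $u_0=u_0^\sigma$ with $\sigma$ large.
\end{proof}

\subsection{Survival may occur}\label{ss:survival}

\begin{lemma}[Invariant half-space]\label{lem:key}
Let $\phi$ be a weight, $\phi_+:=\max(\phi,0)$, $\lambda>0$ and $0<c\le1$. Suppose that
\[
\textup{(a)}\ \ \phi''+(r-\lambda)\phi\ge1\ \text{ for }\theta\ne0,\qquad
\textup{(b)}\ \ \|f\|_\infty\int_\R\phi_+\le\lambda c,\qquad
\textup{(c)}\ \ \int_\R\phi\,u_0\ge c .
\]
Then $m(t)=\int_\R\phi\,u(t,\cdot)\ge c$ for all $t\ge0$, and $u$ persists.
\end{lemma}

\begin{proof}
Inserting (a) and (b) into \eqref{eq:moment}, and using $J\ge0$ and $c\le1$, we find
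\[
m'\ge\lambda m+\rho_u-\rho_u\,m-\lambda c\ge(\lambda-\rho_u)(m-c).
\]
Hence $(m-c)\exp\int_0^t(\rho_u-\lambda)$ is nondecreasing, and $m\ge c$ by (c). In particular, $\rho_u(t)\ge c/\sup\phi$ and $\|u(t,\cdot)\|_{L^\infty}\ge c/\int\phi_+$.
\end{proof}

For a slowly varying $r$, the natural candidate in (a) is a multiple of $1/(r-\lambda)$. It must be smoothed near the points where $r=\lambda$, and there convexity has to supply the margin. We do this on the usual Airy scale of a turning point.

\begin{proof}[Proof of Theorem~\ref{th:survival}]
Fix $g\in C^2(\R)$ such that $xg(x)>0$ for $x\ne0$ and
\[
g(x)=-1\ \text{ for }x\le-1,\qquad g(x)=x+x^2\ \text{ near }0,\qquad g(x)=1/x\ \text{ for }x\ge1 .
\]
On a neighborhood of $0$ we have $g''=2$. Outside it, $g''$ is bounded and $xg(x)$ has a positive infimum. So there is a constant $B>0$ such that
\[
g''(x)+B\,xg(x)\ge1\quad\text{for all }x\in\R .
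\]
Set $\lambda:=\rmax/2$ and $\ell:=\sqrt\lambda/\alpha$. Assumption~\ref{ass:scaled} then reads
\begin{equation}\label{eq:r}
r-\lambda=\alpha^2(\ell^2-\theta^2)\ \text{ for }|\theta|\le2\ell,\qquad r-\lambda\le-3\lambda\ \text{ for }|\theta|\ge2\ell .
\end{equation}
Let $d:=(B\ell/\lambda)^{1/3}$, so that $\alpha^2\ell d^3=B$. As $\varepsilon\to0$ we have $\ell\to+\infty$, so we may assume $\max(d,L)\le\ell/2$ and $3\lambda d^2\ge1$. We apply Lemma~\ref{lem:key} with
\[
\phi(\theta):=d^2g(x),\quad\text{where }x:=\frac{\ell-|\theta|}{d},\qquad\text{and}\qquad c:=\min\Big(1,\frac{B\rho_0}{\lambda}\Big).
\]
For $|\theta|\le\ell/2$ we have $x\ge1$, so $\phi=d^3/(\ell-|\theta|)\ge B/\lambda$. This shows that $J>0$, so that $\phi$ is a weight, and it proves (c).

For $0<|\theta|\le2\ell$, by \eqref{eq:r} and $xg(x)\ge0$,
\[
\phi''+(r-\lambda)\phi=g''(x)+\alpha^2(\ell+|\theta|)\,d^3\,xg(x)\ge g''(x)+B\,xg(x)\ge1 .
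\]
For $|\theta|>2\ell$ we have $\phi=-d^2$, and the left-hand side is at least $3\lambda d^2\ge1$. This proves (a).

Finally, $\int_\R\phi_+=2d^3\int_0^{\ell/d}g=O(\ell\ln\ell)$. Therefore $\|f_\varepsilon\|_\infty\int_\R\phi_+=O(\varepsilon^{1-\gamma}|\ln\varepsilon|)\to0$. Since $\lambda c$ does not depend on $\varepsilon$, (b) holds for small $\varepsilon$.
\end{proof}

\begin{rem}[The borderline scaling]
It is noted in \cite[Remark 2.1]{ACR} that, for radially nonincreasing $r$ and $u_0$, one may also take $\alpha=A\varepsilon$ with $A$ large. This variant is not needed for the results above, and the logarithm prevents the previous weight from reaching it. The half-space argument still applies if we use, as in \cite{ACR}, that $u(t,\cdot)$ stays radially nonincreasing. (It is even by uniqueness. For $p>0$, apply \ref{MP} to $u(t,2p-\theta)-u(t,\theta)$ on $\theta\ge p$, where $r(2p-\theta)\ge r(\theta)$.)

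Indeed, $u(t,\cdot)$ is then a superposition of indicator functions of centered intervals. For even $\phi$, the proof of Lemma~\ref{lem:key} thus only needs (a) to hold on average over each interval $[0,y]$. With $\lambda$ and $\ell$ as above, take $\phi:=\frac6\lambda\psi(|\theta|/\ell)$, where $\psi\in C^2$ is fixed, $\psi(s)$ has the sign of $1-s$, $\psi=1$ on $[0,\frac12]$ and $\psi=-1$ on $[2,+\infty)$. By \eqref{eq:r}, $(r-\lambda)\phi$ is nonnegative everywhere. It is at least $\frac92$ on $[0,\frac\ell2]\cup[2\ell,+\infty)$, a set which fills at least a quarter of every $[0,y]$. As $|\phi''|\le\frac18$ for small $\varepsilon$, the averaged form of (a) holds. For small $\varepsilon$, (c) holds with $c=\min(1,6\rho_{u_0}/\lambda)$. Since $\|f_\varepsilon\|_\infty\int\phi_+=O(\varepsilon\ell)=O(1/A)$, (b) holds when $A$ is large.
\end{rem}

\subsection{Survival for large selection}

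\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $h(x):=2/(1+x^2)$ and $\Psi(x):=De^{-x^2/2}-h(x)$. Then
\[
\Psi''+(2-x^2)\Psi=De^{-x^2/2}+\big[(x^2-2)h-h''\big].
\]
The bracket is continuous and tends to $2$ as $|x|\to+\infty$. We may thus fix an absolute constant $D$ so large that the right-hand side is at least $1$ on $\R$, and that $D\int_{-1}^1e^{-x^2/2}dx\ge4\pi+1$. We apply Lemma~\ref{lem:key} with
\[
\phi(\theta):=\alpha^{-1}\Psi(\sqrt\alpha\,\theta),\qquad\lambda:=\rmax-2\alpha,\qquad c:=1 .
\]
With $x=\sqrt\alpha\,\theta$ we have $r-\lambda=\alpha(2-x^2)$, so (a) holds. As $\rmax\to+\infty$ we have $\lambda\sim\rmax$, whereas
\[
\|f\|_\infty\int_\R\phi_+\le2\rmax\sqrt{2\pi}\,D\,\alpha^{-3/2}=O(\rmax^{1/4}).
\]
So $\lambda>0$ and (b) hold for large $\rmax$. Lastly, once $\alpha\ge4$, the bounds on $u_0$ and $\int_\R h=2\pi$ give
\[
\int_\R\phi\,u_0\ge\rmax\,\alpha^{-3/2}\Big(D\int_{-1}^1e^{-x^2/2}dx-4\pi\Big)\ge\rmax\,\alpha^{-3/2}\ge\frac{\sqrt\alpha}{2}\ge1,
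\]
which is (c).
\end{proof}

\end{document}
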